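\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, times, a4wide}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\CP}{C_{\mathrm{P}}}
\newcommand{\CLS}{C_{\mathrm{LS}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Strong data processing under the heat flow\\ by splitting the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ be a probability measure on $\RR^n$ with Poincar\'e constant $\CP$. Klartag and Ordentlich showed that the $\chi^2$ contraction coefficient of $\mu$ under Gaussian noise of variance $s$ is at most $1/(1+s/\CP)$, and at least $e^{-s/\CP}$ when $\mu$ is log-concave. We give a short proof that uses no heat equation, no Bochner formula and no differentiation in $s$. For the lower bound we split the noise into independent pieces and apply the Brascamp--Lieb inequality to a sum of leave-one-out estimators. We also give short proofs of the companion bounds for the Kullback--Leibler (KL) and power divergences.
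\end{abstract}

\section{Introduction}

Let $\mu$ be a probability measure on $\RR^n$ that is not a point mass. Let $X\sim\mu$, and let $Z$ be an independent standard Gaussian vector. For $s>0$ we write $Y=X+\sqrt{s}Z$, and we write $\nu_s$ for the convolution of a measure $\nu$ with the law of $\sqrt{s}Z$. A convex function $\vphi$ with $\vphi(1)=0$ defines the divergence $D_\vphi(\nu\|\mu)=\int\vphi(d\nu/d\mu)\,d\mu$ and the \emph{contraction coefficient}
\[
\eta_\vphi(\mu,s)=\sup_{\nu:\ 0<D_\vphi(\nu\|\mu)<\infty}\frac{D_\vphi(\nu_s\|\mu_s)}{D_\vphi(\nu\|\mu)} .
\]
The choices $\vphi(x)=(x-1)^2$ and $\vphi(x)=x\log x$ give $\eta_{\chi^2}$ and $\eta_{\mathrm{KL}}$.

The \emph{maximal correlation} $S(X,Y)$ is the supremum of the correlation coefficients of $f(X)$ and $h(Y)$ over all square-integrable $f,h$. We set $\mmse(\mu,s)=\EE|X-\EE[X|Y]|^2$, and bounds involving this quantity presuppose $\EE|X|^2<\infty$. The \emph{Poincar\'e constant} $\CP(\mu)\in(0,\infty]$ is the least $C$ such that $\Var f(X)\le C\,\EE|\nabla f(X)|^2$ for all locally Lipschitz $f$. We call $\mu$ \emph{log-concave} if it has a log-concave density.

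\subsection{Main result on $\chi^2$ divergence}

Our purpose is to give a simple proof of the main theorem of Klartag and Ordentlich.

\begin{theorem}[{\cite[Theorem 1.1]{KO}}]\label{thm:main}
For every $\mu$ and every $s>0$,
\begin{equation}\label{eq:main}
1-\frac{\mmse(\mu,s)}{\EE|X-\EE X|^2}\le\eta_{\chi^2}(\mu,s)=S^2(X,Y)\le\frac{1}{1+s/\CP(\mu)} .
\end{equation}
When $\mu$ is log-concave, we also have
\begin{equation}\label{eq:lower}
\eta_{\chi^2}(\mu,s)\ge e^{-s/\CP(\mu)} .
\end{equation}
\end{theorem}

The proof quotes one result, the classical inequality of Brascamp and Lieb \cite{BL} (see also \cite{BoL}, where it is derived from the Pr\'ekopa--Leindler inequality). \emph{If a probability measure $\pi$ on $\RR^N$ has density $w(u)e^{-|u|^2/(2t)}$ with $w\geq 0$ log-concave, then every locally Lipschitz $F\in L^2(\pi)$ satisfies}
\begin{equation}\label{eq:BL}
\Var_\pi(F)\le t\int|\nabla F|^2\,d\pi .
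\end{equation}

The difficult part of Theorem \ref{thm:main} is \eqref{eq:lower}. Applying \eqref{eq:BL} to the law of $X$ given $Y$ yields only $\eta_{\chi^2}\ge 1-s/\CP$, which says nothing for $s\ge\CP$. Our new step is to apply it instead to the joint law of many pieces of the noise, given $Y$. The outcome is an approximate log-convexity.

\begin{proposition}\label{prop:rec}
Let $\mu$ be log-concave, let $f$ be bounded and measurable, and let $t>0$. Set $V_k=\Var\,\EE[f(X)\,|\,X+\sqrt{kt}\,Z]$. Then for every $k\ge1$ with $V_{k-1}>0$,
\begin{equation}\label{eq:rec}
V_{k+1}\ge\frac{V_k^2}{V_{k-1}}-\frac{(V_{k-1}-V_k)^2}{(k+1)V_{k-1}} .
\end{equation}
\end{proposition}

The last term becomes negligible when the pieces are small, and \eqref{eq:lower} follows.

\subsection{Results on KL-divergence and power divergences}

Let $\vphi(x)=x\log x$, or $\vphi(x)=x^\lambda-1$ with $1<\lambda\le2$. Write $C_\vphi(\mu)$ for the least $C$ such that
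\begin{equation}\label{eq:phiS}
\EE\vphi(f(X))\le\frac C2\,\EE\big[\vphi''(f(X))\,|\nabla f(X)|^2\big]
\end{equation}
for all locally Lipschitz $f>0$ with $\EE f(X)=1$. For $\vphi(x)=x\log x$ this is the log-Sobolev constant $\CLS(\mu)$.

\begin{theorem}[{\cite[Theorems 1.6 and 1.11]{KO}, \cite{LZ}}]\label{thm:phi}
For these $\vphi$, every $\mu$ and every $s>0$,
\begin{equation}\label{eq:phi}
1-\frac{\mmse(\mu,s)}{\EE|X-\EE X|^2}\le\eta_\vphi(\mu,s)\le\frac1{1+s/C_\vphi(\mu)} .
\end{equation}
When $\mu$ is log-concave, we also have $\eta_\vphi(\mu,s)\ge1-s/C_\vphi(\mu)$.
\end{theorem}

We do not revisit the convexity theorems of \cite{KO}.

\subsection{Related work}

The only earlier proof of \eqref{eq:lower} known to us is that of Klartag and Putterman \cite[Theorem 2.4]{KP}, on which \cite{KO} relies. It differentiates $\Var\,\EE[f(X)|Y]$ twice in $s$ by a time-dependent $\Gamma$-calculus, and then uses the Bochner formula and the spectral theorem. To justify the computation, it needs growth estimates for the derivatives of the conditional expectation and of the log-density of $\mu_s$. It also needs a separate study of the limit $s\to0$, in which \eqref{eq:BL} is used. Our argument keeps \eqref{eq:BL} and the Cauchy--Schwarz inequality and drops all the rest. No second derivative of any function appears in it.

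Leave-one-out decompositions of sums of i.i.d.\ variables are familiar from the work of Dembo, Kagan and Shepp \cite{DKS} and of Artstein, Ball, Barthe and Naor \cite{ABBN}. The proof of \eqref{eq:rec} also resembles the comparison of up-down and down-up walks on simplicial complexes by Kaufman and Oppenheim \cite{KaO}, used for log-concave polynomials in \cite{ALOV}. We have not found \eqref{eq:rec} in the literature.

We claim no novelty for the short proof of \eqref{eq:main}. The left-hand inequality is proved with linear test functions, as in \cite{KO}. The duality argument for the right-hand inequality appears in Chen, Liu and Yang \cite[Theorem 2.3]{CLY}, and \cite{KO} already reports a derivative-free proof by Courtade and Lehec. Lemma \ref{lem:grad} is standard and is used in \cite{KP}.

The upper bound in \eqref{eq:phi} is usually proved from a de Bruijn identity for two simultaneous heat flows \cite{CCSW,KO,MW}. For the KL-divergence we avoid the flow, by adapting Gross's differentiation in the exponent \cite{Gross} in the form used by Bobkov, Gentil and Ledoux \cite{BGL}. For the power divergences we keep the usual scheme, including Chafa\"i's convolution argument \cite{Ch}, but Fatou's lemma replaces the identity and its justification. The last assertion of Theorem \ref{thm:phi} is conditional on a conjecture in \cite{KO}. Li and Zadik \cite{LZ} bypassed the conjecture by working with the posterior, and we do the same.

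\medskip
Sections \ref{sec:upper} and \ref{sec:lower} contain the entire proof of Theorem \ref{thm:main}. The last two sections prove Theorem \ref{thm:phi}. Conditional laws are always the ones given by Bayes' formula, so they are defined at every point.

\section{Maximal correlation and minimum mean-square error}\label{sec:upper}

If $f=d\nu/d\mu$, then $(d\nu_s/d\mu_s)(Y)=\EE[f(X)|Y]$. Every bounded function is an affine image of a probability density, and bounded functions are dense in $L^2$. Hence
\begin{equation}\label{eq:dual}
\eta_{\chi^2}(\mu,s)=\sup_f\frac{\Var\,\EE[f(X)|Y]}{\Var f(X)}=S^2(X,Y)=\sup_h\frac{\Var\,\EE[h(Y)|X]}{\Var\, h(Y)},
\end{equation}
where the last two equalities follow from the Cauchy--Schwarz inequality. Each supremum may be taken over square-integrable functions or over bounded ones.

\begin{lemma}\label{lem:grad}
Let $\sigma$ be a probability measure on $\RR^n$ or the Lebesgue measure, and let $\pi_y$ be the probability measure proportional to $e^{-|x-y|^2/(2t)}\sigma(dx)$. Assume that $\Var_{\pi_y}(\theta\cdot x)\le t$ for all $y$ and all unit vectors $\theta$. Then for bounded measurable $h$, the function $H(y)=\int h\,d\pi_y$ is smooth and
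\[
t\,|\nabla H(y)|^2\le\Var_{\pi_y}(h).
\]
\end{lemma}

\begin{proof}
Differentiating the Gaussian kernel gives $\theta\cdot\nabla H(y)=t^{-1}\Cov_{\pi_y}(h,\theta\cdot x)$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Applying \eqref{eq:dual} to the coordinate functions,
\[
\EE|X-\EE X|^2-\mmse(\mu,s)=\sum_{i=1}^n\Var\,\EE[X_i|Y]\le\eta_{\chi^2}(\mu,s)\,\EE|X-\EE X|^2 ,
\]
which is the left-hand inequality. For the right-hand one, assume $\CP=\CP(\mu)<\infty$. Let $h$ be bounded and put $H(x)=\EE h(x+\sqrt sZ)$. By Lemma \ref{lem:grad} with the Lebesgue measure and $t=s$,
\[
\Var\, H(X)\le\CP\,\EE|\nabla H(X)|^2\le\frac{\CP}{s}\,\EE\Var(h(Y)|X)=\frac{\CP}{s}\big(\Var\, h(Y)-\Var\, H(X)\big).
\]
Rearrange and use the last expression in \eqref{eq:dual}.
\end{proof}

\section{$\chi^2$-divergence and the log-concave lower bound}\label{sec:lower}

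Let $\mu$ have a log-concave density $\rho$, and let $f$ be bounded with $\EE f(X)=0$. Take $U_1,U_2,\ldots$ i.i.d.\ with law $\mathcal N(0,t\,\mathrm{Id})$, independent of $X$, and put
\[
Y_k=X+U_1+\cdots+U_k,\qquad g_k(y)=\EE[f(X)|Y_k=y],\qquad V_k=\EE g_k(Y_k)^2 ,
\]
with $Y_0=X$ and $g_0=f$. Since $(Y_k)$ is a Markov chain,
\begin{equation}\label{eq:mart}
g_k(Y_k)=\EE[g_{k-1}(Y_{k-1})|Y_k],\qquad V_{k-1}-V_k=\EE\Var\big(g_{k-1}(Y_{k-1})\,|\,Y_k\big).
\end{equation}
Given $Y_k=y$, the vector $(U_1,\ldots,U_k)\in\RR^{nk}$ has density proportional to
\[
\rho(y-u_1-\cdots-u_k)\,\exp\Big(-\sum_{i=1}^k\frac{|u_i|^2}{2t}\Big).
\]
The first factor is log-concave in $(u_1,\ldots,u_k)$, so \eqref{eq:BL} applies to this conditional law. We use it with three test functions.

First, for $k=1$ and locally Lipschitz $f$, the test function $f(y-u_1)$ and \eqref{eq:mart} give
\begin{equation}\label{eq:start}
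V_0-V_1\le t\,\EE|\nabla f(X)|^2 .
\end{equation}
Second, for a unit vector $\theta$, the test function $\theta\cdot u_k$ gives $\Var(\theta\cdot Y_{k-1}|Y_k=y)\le t$. Thus Lemma \ref{lem:grad} applies with $\sigma$ the law of $Y_{k-1}$ and $h=g_{k-1}$. Together with \eqref{eq:mart}, it shows that $g_k$ is smooth and
\begin{equation}\label{eq:energy}
t\,\EE|\nabla g_k(Y_k)|^2\le V_{k-1}-V_k\qquad(k\ge1).
\end{equation}
The third test function is the leave-one-out sum.

\begin{proof}[Proof of Proposition \ref{prop:rec}]
We may assume $\EE f(X)=0$. Set
\[
T=\sum_{i=1}^{k+1}g_k(Y_{k+1}-U_i).
\]
Each pair $(Y_{k+1}-U_i,\,Y_{k+1})$ has the law of $(Y_k,Y_{k+1})$, so $\EE[T|Y_{k+1}]=(k+1)g_{k+1}(Y_{k+1})$ by \eqref{eq:mart}. Given $Y_{k+1}=y$, the variable $T$ is the function $\sum_i g_k(y-u_i)$ of the noise, and its squared gradient is $\sum_i|\nabla g_k(y-u_i)|^2$. We apply \eqref{eq:BL}, average over $y$, and use \eqref{eq:energy}:
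\begin{equation}\label{eq:Tup}
\EE T^2-(k+1)^2V_{k+1}\le(k+1)\,t\,\EE|\nabla g_k(Y_k)|^2\le(k+1)(V_{k-1}-V_k).
\end{equation}

Next we expand $\EE T^2$. Each of the $k+1$ diagonal terms equals $V_k$. Put $G(x)=\EE g_k(x+U_1)$. By symmetry, each of the $k(k+1)$ other terms equals
\[
\EE\big[g_k(Y_{k-1}+U_k)\,g_k(Y_{k-1}+U_{k+1})\big]=\EE G(Y_{k-1})^2 .
\]
By \eqref{eq:mart} we have $V_k=\EE[g_{k-1}(Y_{k-1})g_k(Y_k)]=\EE[g_{k-1}(Y_{k-1})G(Y_{k-1})]$. The Cauchy--Schwarz inequality therefore gives $\EE G(Y_{k-1})^2\ge V_k^2/V_{k-1}$, and
\begin{equation}\label{eq:Tlow}
\EE T^2\ge(k+1)V_k+k(k+1)\frac{V_k^2}{V_{k-1}} .
\end{equation}
Combining \eqref{eq:Tup} and \eqref{eq:Tlow} yields $(k+1)V_{k+1}\ge kV_k^2/V_{k-1}+2V_k-V_{k-1}$, which is \eqref{eq:rec}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
Fix $\beta>1/\CP(\mu)$. There is a locally Lipschitz $f$ with $\EE|\nabla f(X)|^2<\beta\,\Var f(X)$. Truncating $f$ at a high level preserves this inequality. We may thus assume that $f$ is bounded, with mean zero, variance one and $\alpha:=\EE|\nabla f(X)|^2<\beta$.

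Let $t=s/m$, where the integer $m$ is so large that $\beta t\le1/2$ and $2\beta^2t\log m\le\beta-\alpha$. Write $\delta_k=1-V_k/V_{k-1}\ge0$. By \eqref{eq:start}, $\delta_1\le\alpha t$. As long as $V_k>0$, dividing \eqref{eq:rec} by $V_k$ gives
\[
\delta_{k+1}\le\delta_k+\frac{\delta_k^2}{(k+1)(1-\delta_k)} .
\]
If $k<m$ and $\delta_1,\ldots,\delta_k\le\beta t$, then $V_k>0$, and summing these inequalities gives
\[
\delta_{k+1}\le\alpha t+2\beta^2t^2\sum_{j=2}^m\frac1j\le\alpha t+2\beta^2t^2\log m\le\beta t .
\]
By induction, $\delta_k\le\beta t$ for all $k\le m$. Since $(X,Y_m)$ has the law of $(X,Y)$, \eqref{eq:dual} shows that
\[
\eta_{\chi^2}(\mu,s)\ge V_m=\prod_{k=1}^m(1-\delta_k)\ge\Big(1-\frac{\beta s}{m}\Big)^m .
\]
Let $m\to\infty$, and then let $\beta$ decrease to $1/\CP(\mu)$. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{KL-divergence at a fixed noise level}\label{sec:KL}

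Write $D$ for the KL-divergence. We use the Donsker--Varadhan formula
\begin{equation}\label{eq:DV}
D(\nu\|\mu)=\sup_h\Big(\int h\,d\nu-\log\int e^h\,d\mu\Big).
\end{equation}
The supremum is over bounded measurable $h$, and it does not change if all $h\in L^1(\nu)$ are allowed.

\begin{proof}[Proof of the upper bound in \eqref{eq:phi} for $\vphi(x)=x\log x$]
Assume $C=\CLS(\mu)<\infty$, and fix a bounded $h$. For $0<\theta\le1$ put
\[
u_\theta(x)=\frac1\theta\log\EE e^{\theta h(x+\sqrt sZ)} .
\]
Let $\gamma$ be the law of $Z$. Let $\pi$ be the probability measure proportional to $e^{\theta h(x+\sqrt sz)}\gamma(dz)$, and let $v$ be its mean. Differentiation gives $\nabla u_\theta(x)=v/(\theta\sqrt s)$ and $\partial_\theta u_\theta(x)=D(\pi\|\gamma)/\theta^2$. The test function $z\mapsto v\cdot z$ in \eqref{eq:DV} shows that $D(\pi\|\gamma)\ge|v|^2/2$. Hence
\begin{equation}\label{eq:HJ}
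\partial_\theta u_\theta\ge\frac s2\,|\nabla u_\theta|^2 .
\end{equation}

Set $p=p(\theta)=1+(1-\theta)s/C$ and $F(\theta)=p^{-1}\log\EE e^{pu_\theta(X)}$. Let $\xi$ be the probability measure proportional to $e^{pu_\theta}\mu$. By \eqref{eq:phiS}, $D(\xi\|\mu)\le\frac12Cp^2\int|\nabla u_\theta|^2d\xi$. Both $u_\theta$ and $\partial_\theta u_\theta$ are bounded, locally uniformly in $\theta$, so we may differentiate $F$. By \eqref{eq:HJ},
\[
F'(\theta)=\int\partial_\theta u_\theta\,d\xi-\frac{s}{Cp^2}\,D(\xi\|\mu)\ge0 .
\]
As $\theta\to0$, the function $u_\theta$ converges boundedly to $H(x)=\EE h(x+\sqrt sZ)$. With $q=1+s/C$, the inequality $F(0^+)\le F(1)$ reads $q^{-1}\log\int e^{qH}d\mu\le\log\int e^hd\mu_s$. Therefore, for every $\nu$, by \eqref{eq:DV},
\[
\int h\,d\nu_s-\log\int e^h\,d\mu_s\le\frac1q\Big(\int qH\,d\nu-\log\int e^{qH}\,d\mu\Big)\le\frac1q\,D(\nu\|\mu).
\]
Taking the supremum over $h$ gives $D(\nu_s\|\mu_s)\le D(\nu\|\mu)/q$.
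\end{proof}

\section{Proofs of the remaining bounds for $\vphi$-divergences}\label{sec:phi}

Let $\vphi$ be as in Theorem \ref{thm:phi}. Then $\vphi''$ is a positive multiple of $x^{\lambda-2}$, where $\lambda=1$ for the KL-divergence, and $1/\vphi''$ is concave. We quote the Bakry--\'Emery form of \eqref{eq:BL}, see \cite[Corollary 2.1]{Ch}. \emph{For $\pi$ as in \eqref{eq:BL}, and for locally Lipschitz $F$ with values in a compact subinterval of $(0,\infty)$,}
\begin{equation}\label{eq:BE}
\int\vphi(F)\,d\pi-\vphi\Big(\int F\,d\pi\Big)\le\frac t2\int\vphi''(F)|\nabla F|^2\,d\pi .
\end{equation}
No smoothness of $w$ is needed, since Caffarelli's contraction theorem \cite{Caf} reduces \eqref{eq:BE} to the Gaussian case.

Given a probability density $f$ with respect to $\mu$, let $f_j=c_j^{-1}\min\{\max\{f,1/j\},j\}$, where $c_j\to1$ makes $f_j$ a density. Then $f_j\to f$ pointwise, and $f_j\le2(f+1)$ for large $j$. Dominated convergence and Fatou's lemma give
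\begin{equation}\label{eq:trunc}
\EE\vphi(f_j(X))\to\EE\vphi(f(X)),\qquad
\EE\vphi\big(\EE[f(X)|Y]\big)\le\liminf_j\,\EE\vphi\big(\EE[f_j(X)|Y]\big).
\end{equation}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:phi}]
Take $d\nu/d\mu=1+\eps h$ with $h$ bounded and of mean zero, and let $\eps\to0$. Taylor's formula and \eqref{eq:dual} give $\eta_\vphi\ge\eta_{\chi^2}$. The left-hand inequality in \eqref{eq:phi} now follows from \eqref{eq:main}.

Suppose that $\mu$ is log-concave and $0<C<C_\vphi(\mu)$. Choose a density $f$ violating \eqref{eq:phiS}. Passing to $f_j$ multiplies the right-hand side of \eqref{eq:phiS} by at most $c_j^{-\lambda}$. By \eqref{eq:trunc}, we may thus assume that $f$ is bounded away from $0$ and $\infty$. Put $d\nu=f\,d\mu$. Applying \eqref{eq:BE} with $t=s$ to the law of $X$ given $Y$, and averaging,
\[
D_\vphi(\nu\|\mu)-D_\vphi(\nu_s\|\mu_s)\le\frac s2\,\EE\big[\vphi''(f(X))|\nabla f(X)|^2\big]\le\frac sC\,D_\vphi(\nu\|\mu).
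\]
Now let $C$ increase to $C_\vphi(\mu)$.
\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:phi}]
Assume $C=C_\vphi(\mu)<\infty$. By \eqref{eq:trunc}, we may assume that $f=d\nu/d\mu$ is bounded away from $0$ and $\infty$. Put
\[
X_r=X+\sqrt rZ,\qquad g_r(y)=\EE[f(X)|X_r=y],\qquad J(r)=\EE\big[\vphi''(g_r)|\nabla g_r|^2(X_r)\big].
\]
The function $g_r(y)$ is smooth in $(r,y)\in(0,\infty)\times\RR^n$ and obeys the same bounds as $f$. By Jensen's inequality, $\mathcal D(r)=D_\vphi(\nu_r\|\mu_r)=\EE\vphi(g_r(X_r))$ is non-increasing. Fix $r>0$ at which $\mathcal D$ is differentiable.

Let $Z'$ be a further independent standard Gaussian vector, and put $A=g_r(X_r)$ and $A_\eps=g_{r+\eps}(X_r+\sqrt\eps Z')$. Since $A_\eps=\EE[A\,|\,X_r+\sqrt\eps Z']$,
\[
\mathcal D(r)-\mathcal D(r+\eps)=\EE\big[\vphi(A)-\vphi(A_\eps)-\vphi'(A_\eps)(A-A_\eps)\big].
\]
The integrand is non-negative. After division by $\eps$, it tends pointwise to $\frac12\vphi''(A)(\nabla g_r(X_r)\cdot Z')^2$. By Fatou's lemma,
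\begin{equation}\label{eq:fatou}
J(r)/2\le-\mathcal D'(r)<\infty .
\end{equation}

Put $H(x)=\EE g_r(x+\sqrt rZ)$. Since $J(r)<\infty$, the vector $\nabla g_r(x+\sqrt rZ)$ is integrable for $\mu$-almost every $x$. At such points Gaussian integration by parts gives $\nabla H(x)=\EE\nabla g_r(x+\sqrt rZ)$. The map $(a,v)\mapsto\vphi''(a)|v|^2$ is convex, because $|v|^2/b$ is jointly convex and non-increasing in $b>0$, and $1/\vphi''$ is concave. Jensen's inequality therefore gives $\EE[\vphi''(H)|\nabla H|^2(X)]\le J(r)$. Using \eqref{eq:BE} for the Gaussian law of $X_r$ given $X$, and \eqref{eq:phiS} for $H$,
\[
\mathcal D(r)=\big[\EE\vphi(g_r(X_r))-\EE\vphi(H(X))\big]+\EE\vphi(H(X))\le\frac{r+C}{2}\,J(r).
\]

We may assume $\mathcal D(s)>0$. The last display and \eqref{eq:fatou} give $(\log\mathcal D)'(r)\le-1/(r+C)$ for almost every $r\in(0,s)$. Since $\log\mathcal D$ is non-increasing,
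\[
\log\frac{\mathcal D(s)}{\mathcal D(0)}\le\int_0^s(\log\mathcal D)'(r)\,dr\le-\log\Big(1+\frac sC\Big). \qedhere
\]
\end{proof}

\end{document}
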